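\documentclass[preprint,amsmath,amssymb]{revtex4-2}
\newtheorem{theorem}{Theorem}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{Global stability of oscillation quenching states and their transitions
in networks with direct and indirect coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ghosh and Banerjee [Phys. Rev. E 90, 062908 (2014)] used local bifurcation
analysis to locate amplitude death (AD), and its transitions to oscillation
death (OD) and to a bistable nontrivial AD (NAD), in two Stuart-Landau
oscillators coupled both diffusively and through an environment. We determine
the global dynamics of this model on undirected networks of any size. For
frequency $\omega\ge\sqrt2$ we prove that the origin attracts every initial
condition throughout its region of linear stability, boundary included. For
every $\omega>1$ the same holds in a subregion that reaches three of the four
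sides of that region. Consequently the AD-OD and AD-NAD transitions out of
these regions have no hysteresis, and at a simple threshold we find the whole
attractor. Under explicit further conditions we prove that the two NAD states
attract almost every initial condition for all environmental coupling
strengths beyond the transition.
\end{abstract}

\keywords{Environmental coupling, Amplitude death, Oscillation death,
Bistability, Global stability}
\maketitle

\section{Introduction}

Coupling can bring self-sustained oscillators to rest in more than one way
\cite{saxena,kosrep,zourep}. In amplitude death (AD) all units settle on a
steady state that is unstable without coupling. In oscillation death (OD) they
settle on an inhomogeneous steady state created by the coupling. For either to
serve as a means of control, linear stability is not enough: the steady state
must also be reached from a running oscillation. This can fail. Near an
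explosive death transition, for example, a stable steady state coexists with a
limit cycle \cite{verma}.

The transition from AD to OD was identified by Koseska \emph{et al.}
\cite{kosprl}, and linear conditions for both states in identical
Stuart-Landau oscillators were derived by Zou \emph{et al.} \cite{zou14}.
Resmi \emph{et al.} proposed the combination of diffusive (direct) and
environmental (indirect) coupling \cite{resmi11}. They extended it to networks
by a linear mode analysis, and noted that oscillation and death can coexist in
the Stuart-Landau case \cite{resmi12}. For two oscillators, Ghosh and Banerjee
\cite{gb} showed that the origin is linearly stable in a rectangle of the plane
of coupling strengths. One side of it leads to OD and another to a bistable
homogeneous state, the nontrivial AD (NAD). Majhi \emph{et al.} \cite{majhi}
observed OD and NAD numerically in all-to-all networks. These studies rest on
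linearization, continuation and simulation, so they cannot exclude other
attractors. Global theorems are available in other settings, such as weakly
nonlinear oscillators with delay \cite{atay} and Stuart-Landau oscillators with
rotationally symmetric coupling \cite{millan,chen}. We know of none that
reaches the linear thresholds of the direct-indirect scheme.

In this paper we prove such results for arbitrary connected undirected
networks. For $\omega\ge\sqrt2$ the region of global AD is exactly the closed
rectangle given by linear theory (Theorem~\ref{t1}). The AD-OD and AD-NAD
transitions are then continuous changes of the entire attractor
(Theorem~\ref{t2}). Under further conditions, NAD remains the outcome of almost
every initial condition arbitrarily far from the transition
(Theorem~\ref{t3}). All three theorems cover the values $\omega=2$, $k=4$ used
for the main bifurcation diagram of Ref.~\cite{gb}.

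The difficulty is that the coupling acts on one variable only, so the usual
energy does not decrease near the origin. Quadratic Lyapunov functions built
mode by mode, on the other hand, need not be compatible with the cubic terms.
We use a dissipation identity for a single driven oscillator whose input terms
match the two thresholds of the diffusive coupling. The general strategy, and
the practice of calculating modulo total derivatives, come from absolute
stability theory \cite{popov,bw,mr}. The identity and the estimates that
accommodate the environment are the new ingredients.

\section{Stuart-Landau networks with direct-indirect coupling}

\subsection{Model and local bifurcations}

Consider $N\ge2$ oscillators on a connected undirected graph with nonnegative
weights. Its Laplacian $L$ has eigenvalues
$0=\Lambda_1<\Lambda_2\le\dots\le\Lambda_N$. The model is
\begin{subequations}\label{sys}
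\begin{align}
\dot x_j&=(1-R_j)x_j-\omega y_j-d(Lx)_j+\epsilon s,\\
\dot y_j&=\omega x_j+(1-R_j)y_j,\\
\dot s&=-ks-\epsilon\av{x}.
\end{align}
\end{subequations}
Here $R_j=x_j^2+y_j^2$, the brackets denote the average over nodes, and
$d,\epsilon,k>0$. Two nodes joined by a unit link ($\Lambda_2=2$) give the
system of Ref.~\cite{gb}. We take $\omega>1$, as is required there for AD, and
write
\[
m=\omega^2+1,\quad M=\omega^2-1,\quad \kappa=k-1,\quad
\Delta=\kappa^2+\omega^2 .
\]

Since
$\frac12\frac{d}{dt}(\av R+s^2)\le\av R-\av R^2-ks^2$,
there is an absorbing ball that is independent of $d$ and $\epsilon$. Hence
Eq.~\eqref{sys} has a global attractor $\mathcal A$. It is the union of all
orbits bounded on the whole time axis, it is Lyapunov stable, and it depends
upper semicontinuously on $d$ and $\epsilon$ \cite{hale}.

In the eigenbasis of $L$, the characteristic equation at the origin is
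\begin{equation}\label{char}
[\lambda^3+(k-2)\lambda^2+c_1\lambda+c_0]
\prod_{i=2}^N[\lambda^2+(d\Lambda_i-2)\lambda+m-d\Lambda_i]=0,
\end{equation}
with $c_1=m+\epsilon^2-2k$ and $c_0=km-\epsilon^2$. For $k\ge2$ the Hopf and
pitchfork thresholds are
\[
d_{HB}=\frac2{\Lambda_2},\quad d_{PB}=\frac m{\Lambda_N},\quad
\epsilon_{HB}^2=\frac{2\Delta}{\kappa},\quad \epsilon_{PB}^2=km,
\]
and $(k-2)c_1-c_0=\kappa(\epsilon^2-\epsilon_{HB}^2)$. By the Routh-Hurwitz
criterion, Eq.~\eqref{char} has a root with positive real part unless
\begin{equation}\label{rect}
k\ge2,\qquad d_{HB}\le d\le d_{PB},\qquad
\epsilon_{HB}\le\epsilon\le\epsilon_{PB}.
\end{equation}
This is the network form of the rectangle of Ref.~\cite{gb}. We shall also use
\begin{equation}\label{gaps}
2m-\epsilon_{HB}^2=\frac{2(k-2)(m-k)}{\kappa},\qquad
2k-\epsilon_{HB}^2=\frac{2(k-m)}{\kappa}.
\end{equation}

\subsection{Global amplitude death}

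\begin{theorem}\label{t1}
If Eq.~\eqref{rect} fails, the origin is unstable. If Eq.~\eqref{rect} holds
and either
\[
\text{\rm(a)}\ \ \omega\ge\sqrt2\qquad\text{or}\qquad
\text{\rm(b)}\ \ \epsilon^2\ge2\max(k,m),
\]
then the origin is globally asymptotically stable.
\end{theorem}

The first statement was shown above. For the second it suffices to find a
$C^1$ function $V$ on phase space such that $\dot V\le0$, with equality only
where all $R_j=0$. Indeed, the origin is the only invariant subset of
$\{R_j=0\text{ for all }j\}$, because $\dot x_j=\epsilon s$ on that set. By
LaSalle's principle an orbit in $\mathcal A$ tends to the origin in both time
directions. Then $V$ is constant along it, so it is the origin itself. Thus
$\mathcal A=\{0\}$, which is global asymptotic stability. We construct $V$ in
four steps.

\subsubsection{A dissipation identity}

Take one node, drop its index, and let $w=-d(Lx)_j+\epsilon s$ be its input.
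With $\phi=x+\omega y$,
\[
\dot x=(w+2x)-\phi-Rx,\qquad \dot\phi=(w+mx)-R\phi,\qquad
\tfrac12\dot R=R-R^2+wx .
\]
Multiply these by $w+mx$, $\phi$ and $R$, and add. The terms $\phi(w+mx)$ and
$Rwx$ cancel, leaving
\begin{equation}\label{node}
(w+mx)\dot x+\frac{d}{dt}\Big(\frac{\phi^2}2+\frac{R^2}4\Big)
=(w+2x)(w+mx)-RQ-R^3,
\end{equation}
where $Q=mx^2+\phi^2-R=mx^2+2\omega xy+My^2$.

Put $X=\av x$, $Y=\av y$, $\tilde x=x-X$, $\tilde y=y-Y$ and
$\xi=-s/\epsilon$. Averaging Eq.~\eqref{node} and using the symmetry of $L$,
we obtain
\begin{equation}\label{V0}
\dot V_0=-T-F-\av{R^3}+\Pi ,
\end{equation}
where $F=\av{RQ}$ and
\begin{align*}
V_0&=\tfrac12\av{x\,(m-dL)x}+\tfrac12\av{\phi^2}+\tfrac14\av{R^2},\\
T&=\av{\tilde x\,(dL-2)(m-dL)\tilde x},\\
\Pi&=(2X-\epsilon^2\xi)(mX-\epsilon^2\xi)+\epsilon^2\xi\dot X .
\end{align*}
The graph affects the right side of Eq.~\eqref{V0} through $T$, and $T\ge0$
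for $d_{HB}\le d\le d_{PB}$. The term $\Pi$ is the effect of the environment.

With $n_1=\av{Rx}$ and $n_2=\av{Ry}$, the mean fields obey
\begin{equation}\label{mean}
\dot X=X-\omega Y-\epsilon^2\xi-n_1,\quad
\dot Y=\omega X+Y-n_2,\quad \dot\xi=X-k\xi .
\end{equation}
Eliminating $X$ and $Y$ gives
\begin{equation}\label{third}
\dddot\xi+(k-2)\ddot\xi+c_1\dot\xi+c_0\xi=n_1+\omega n_2-\dot n_1 .
\end{equation}
We write $A\simeq B$ if $A-B$ is the time derivative of a polynomial in the
phase variables, and $A\preceq B$ if $A\le B'$ for some $B'\simeq B$. Such
polynomials can be absorbed into $V$. The vector field is polynomial, so we may
integrate by parts freely. Substituting $X=\dot\xi+k\xi$ into $\Pi$,
\begin{equation}\label{Pi}
\Pi\simeq(2m-\epsilon^2)\dot\xi^2+(2k-\epsilon^2)c_0\xi^2 .
\end{equation}

\subsubsection{The range $\epsilon^2\ge2\max(k,m)$}

Here $\Pi\preceq0$, since $c_0\ge0$. The form $Q$ is indefinite for $\omega$
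near $1$, so we correct $V_0$ by a function of $y$. Let
$f=\omega x+y-Ry=\dot y$. Expansion shows that
\begin{equation}\label{split}
RQ+R^3=\frac2\omega Rxf+R(M+R)\Big(R+\frac2\omega xy\Big),
\end{equation}
and the last term is at least $(1-1/\omega)R^3$.

For $0\le y\le1$, $f$ increases strictly with $x$ on $x\le0$ and has one zero
$x_0(y)$ there. Set $R_0=x_0^2+y^2$ and $h(y)=R_0x_0$. Then $h(0)=h(1)=0$.
Extend $h$ by zero to $y>1$ and as an odd function to $y<0$; it is continuous.
From $\omega|x_0|=(1-R_0)y$ we get $0\le-h\le y/(4\omega)$ for $y\ge0$. We
claim that
\begin{equation}\label{G}
G:=RQ+R^3-\frac2\omega hf\ge\min\Big(\frac12,\,1-\frac1\omega\Big)R^3 .
\end{equation}
By the symmetry $(x,y)\to(-x,-y)$ we may take $y\ge0$.

If $x\le0$, then $(Rx-h)f\ge0$. For $y\le1$ both factors increase with $x$ and
vanish at $x_0$, and for $y>1$ both are nonpositive. The claim then follows
from Eq.~\eqref{split}. If $x\ge0$, then $Q\ge0$, and $-hf\ge0$ unless $f<0$.
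In that case $R>1$ and $|f|\le Ry$, so
$(2/\omega)|hf|\le Ry^2/(2\omega^2)\le R^3/2$. This proves Eq.~\eqref{G}.

Adding $(2/\omega)\av{\int_0^yh}$ to $V_0$, and absorbing the total derivative
in Eq.~\eqref{Pi}, we obtain $\dot V\le-\av G$. This proves case (b).

\subsubsection{The range $\epsilon^2<2m$}

From now on $\omega\ge\sqrt2$, that is, $M\ge1$. Then
\begin{equation}\label{Qb}
Q\ge\tfrac14MR,\qquad Q\ge Mx^2,\qquad mQ\ge M\phi^2 .
\end{equation}
The three differences are quadratic forms with positive diagonal entries.
Their determinants are $9M^2/16+M/2-1$, $M-1$ and $M^3+3M^2-4$, all
nonnegative. In this step and the next we show that
\begin{equation}\label{goal}
\Pi\preceq\av{R^3}+\tfrac{24}{25}F ,
\end{equation}
which is immediate in range (b). By Eqs.~\eqref{V0} and \eqref{Qb} this gives
a polynomial $V$ with
\begin{equation}\label{Vdot}
\dot V\le-T-\frac M{100}\av{R^2},
\end{equation}
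and so proves case (a).

Let $\beta=2m-\epsilon^2>0$. By Eq.~\eqref{gaps}, $q=k-2$ lies in $(0,M)$, and
$\epsilon\ge\epsilon_{HB}$ gives
\[
\beta\le\frac{2q(M-q)}{q+1},\qquad c_1\ge\frac{Mq+3M+2}{q+1}.
\]
Put $\theta=\beta/c_1$. Then
\begin{equation}\label{coef}
\theta\le2,\qquad \frac\beta k\le\frac{2M}5,\qquad
\theta\sqrt m\le\frac{2M}{3\sqrt5}\le3^{-1/4}\,\frac{2M}5 .
\end{equation}
The second bound uses $(q+1)(q+2)\ge5q$. The third uses
$Mq+3M+2\ge2\sqrt{Mq(3M+2)}$, $\sqrt q\,(M-q)\le2(M/3)^{3/2}$ and
$m\le\frac35(3M+2)$.

Direct expansion gives
\[
(2k-\epsilon^2)c_0=-\beta c_1-\kappa m(\epsilon^2-\epsilon_{HB}^2),
\]
so $\Pi\preceq\theta(c_1\dot\xi^2-c_1^2\xi^2)$. Multiplying Eq.~\eqref{third}
by $\dot\xi$ gives
$c_1\dot\xi^2-\ddot\xi^2\simeq\dot\xi\av{R\phi}+\ddot\xi n_1$. With
$\eta=\ddot\xi+c_1\xi$ we therefore have
\[
c_1\dot\xi^2-c_1^2\xi^2\simeq-\eta^2+\ddot\xi^2-c_1\dot\xi^2
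\simeq-\eta^2-\eta n_1+c_1\xi n_1-\dot\xi\av{R\phi}.
\]
Completing the square in $\eta$,
\begin{equation}\label{PiI}
\Pi\preceq\tfrac14\theta n_1^2+\beta\xi n_1-\theta\dot\xi\av{R\phi}.
\end{equation}
The first term is at most $\av{R^3}$, since $n_1^2+n_2^2\le\av{R^3}$.

For the other two, Eq.~\eqref{Qb} gives
$R\sqrt{Q/M}\le\sqrt2\,(RQ/M)^{3/4}$. By Jensen's inequality,
\[
|n_1|\le\sqrt2\,(F/M)^{3/4},\quad
|\av{R\phi}|\le\sqrt{2m}\,(F/M)^{3/4},\quad X^4\le F/M .
\]
Let $a=k\xi$, $b=\dot\xi$ and $Z=a^4+b^4/3$. Since $X=a+b$ and
$a^3b\simeq0$,
\[
X^4=Z+4a^3b+6b^2(a+b/3)^2\quad\text{implies}\quad Z\preceq F/M .
\]
Also $|a|+3^{-1/4}|b|\le2^{3/4}Z^{1/4}$. By Eq.~\eqref{coef} and Young's
inequality, the last two terms of Eq.~\eqref{PiI} add up to at most
\[
\frac{2^{9/4}}5M\Big(\frac FM\Big)^{3/4}Z^{1/4}
\le\frac{2^{9/4}}5\Big(\frac34F+\frac14MZ\Big)\preceq\frac{2^{9/4}}5F .
\]
As $2^{9/4}/5<24/25$, Eq.~\eqref{goal} follows.

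\subsubsection{The range $\epsilon^2<2k$}

Now Eq.~\eqref{gaps} gives $\kappa>\omega^2\ge2$. Put
\[
\tau=\omega^2/\kappa\in(0,1),\quad \mu=2k-\epsilon_{HB}^2=2(1-\tau),\quad
\delta=\epsilon^2-\epsilon_{HB}^2\in[0,\mu).
\]
By Eq.~\eqref{gaps}, $2m-\epsilon_{HB}^2=-(k-2)\mu$, so Eq.~\eqref{Pi} becomes
\[
\Pi\simeq\mu[c_0\xi^2-(k-2)\dot\xi^2]-\delta(c_0\xi^2+\dot\xi^2).
\]
Multiplying Eq.~\eqref{third} by $\xi$ shows that the square bracket is
$\simeq(X-\kappa\xi)n_1+\omega\xi n_2$. We express $\xi$ through
$\ell=\Delta\xi-\kappa X-\omega Y$ and obtain
\begin{equation}\label{PiII}
\Pi\preceq\frac\mu\Delta\big[\omega^2(Xn_1+Yn_2)+\kappa\omega(Xn_2-Yn_1)
+\ell(\omega n_2-\kappa n_1)\big]-\delta c_0\xi^2 .
\end{equation}

By Eq.~\eqref{mean},
$\dot\ell=-(\kappa-1)\ell+\kappa\delta\xi+\kappa n_1+\omega n_2$. Adding
$\ell\dot\ell\simeq0$ and using $\kappa-1\ge1$,
\[
\ell(\omega n_2-\kappa n_1)\simeq-(\kappa-1)\ell^2
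+\ell(\kappa\delta\xi+2\omega n_2)
\le\tfrac12\kappa^2\delta^2\xi^2+2\omega^2n_2^2 .
\]
Multiply by $\mu/\Delta\le\mu/\kappa^2$. The $\xi^2$ term becomes at most
$2\delta\xi^2$, which is absorbed by $-\delta c_0\xi^2$ because $c_0>kM>3$. The
coefficient of $n_2^2$ becomes at most $4\tau(1-\tau)/\kappa<1$, so that term
is at most $\av{R^3}$.

For the quartic terms, H\"older's inequality gives $Xn_1+Yn_2\le\av{R^2}$.
With $\rho=\av R$ and $r^2=X^2+Y^2$, the Cauchy-Schwarz inequality gives
\begin{align*}
Xn_2-Yn_1&=\av{(R-\rho)(X\tilde y-Y\tilde x)}
\le\sqrt{\av{R^2}-\rho^2}\;r\sqrt{\rho-r^2}\\
&\le\tfrac12\rho\sqrt{\av{R^2}-\rho^2}\le\tfrac14\av{R^2}.
\end{align*}
The quartic terms of Eq.~\eqref{PiII} are thus at most $\av{R^2}$ times
\[
\frac{2\tau^2(1-\tau)}{\omega^2}+\frac{\tau(1-\tau)}{2\omega}
\le\frac4{27}+\frac1{8\sqrt2}<\frac6{25}.
\]
Since $\av{R^2}\le4F$, Eq.~\eqref{goal} holds again. This completes the proof
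of Theorem~\ref{t1}.

\section{Transitions among the quenching states}

\subsection{AD-OD and AD-NAD transitions}

Theorem~\ref{t1} holds on the boundary of the rectangle. By upper
semicontinuity, the whole attractor therefore shrinks to the origin as the
parameters approach any point covered by the theorem. No state of finite
amplitude survives up to such a point, which excludes hysteresis and explosive
death there.

On the OD side this can be made uniform in the network. Let $\omega\ge\sqrt2$,
$k\ge2$, $\epsilon_{HB}\le\epsilon\le\epsilon_{PB}$, $d\ge d_{HB}$ and
$\varrho=d\Lambda_N-m>0$. Equation~\eqref{Vdot} still holds, since its proof
did not use the sign of $T$, and $-T\le\varrho(M+\varrho)\av R$. Integrating
and applying the Cauchy-Schwarz inequality, we find for every solution
\[
\limsup_{t\to\infty}\frac1t\int_0^t\av R\,dt'\le100\,\varrho\,(1+\varrho/M).
\]

To describe the attractor itself, let $k>2$ and $d_{HB}<d_{PB}$, and consider
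two paths out of the rectangle.
\begin{itemize}
\item[(i)] \emph{AD-OD.} Fix $\epsilon\in(\epsilon_{HB},\epsilon_{PB})$ with
(a) or (b), and increase $d$. Suppose $\Lambda_N$ is simple, with unit
eigenvector $v$, and put $\varrho=d\Lambda_N-m$.
\item[(ii)] \emph{AD-NAD.} Fix $d\in(d_{HB},d_{PB})$ and increase $\epsilon$.
Put $v=N^{-1/2}(1,\dots,1)$ and $\varrho=\epsilon^2/k-m$. Condition (b) holds
automatically at $\varrho=0$, so every $\omega>1$ is allowed.
\end{itemize}

\begin{theorem}\label{t2}
On either path there is $\varrho_0>0$ such that, for $0<\varrho<\varrho_0$, the
global attractor consists of the origin, two stable steady states with
\begin{equation}\label{amp}
x=\pm\Big(\frac{\varrho}{mM\sum_jv_j^4}\Big)^{1/2}v+O(\varrho^{3/2}),
\end{equation}
and two orbits joining the origin to them. Every solution converges to one of
the three steady states, and almost every solution to one of the two stable
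ones.
\end{theorem}

At $\varrho=0$, Eq.~\eqref{char} has a simple zero root and all other roots
have negative real part. For small $\varrho>0$ this root becomes positive.
There is a one-dimensional, parameter-dependent center manifold that contains
every orbit staying near the origin for all time \cite{kuz}. By
Theorem~\ref{t1} and upper semicontinuity, it contains all of $\mathcal A$ when
$\varrho$ is small.

A small steady state has $s=-\epsilon X/k$ and $y_j=-\omega x_j/u_j$, where
$u_j=1-R_j$. It therefore satisfies $(Kx)_j=(u_j+\omega^2/u_j)x_j$, where
$Kx=dLx+(\epsilon^2/k)\av x$. Since $R_j=mx_j^2+O(x_j^4)$, this reads
\[
(Kx)_j-mx_j=mMx_j^3+O(x_j^5).
\]
The symmetric matrix $K$ has the simple eigenvalue $m+\varrho$ with eigenvector
$v$, and its other eigenvalues stay below $m$. Lyapunov-Schmidt reduction gives
$x=\alpha v+O(\alpha^3)$ with
$\varrho\alpha=mM\alpha^3\sum_jv_j^4+O(\alpha^5)$. This is a nondegenerate
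supercritical pitchfork, so the two branches \eqref{amp} are stable.

The flow on the center manifold is scalar, so $\mathcal A$ is the arc between
them. A limit set that contains a nonzero point of this arc contains a stable
steady state, and hence equals it. The remaining solutions form the stable
manifold of the origin, which has measure zero. This proves Theorem~\ref{t2}.

\subsection{Global nontrivial amplitude death}

The AD-NAD transition can be followed to arbitrarily large $\epsilon$.

\begin{theorem}\label{t3}
Let $\omega\ge\sqrt3$, $k\ge3$, $d\Lambda_2>3-\omega^{-2}$ and $d<d_{PB}$. For
every $\epsilon>\epsilon_{PB}$ the only steady states are the origin and two
stable homogeneous (NAD) states. Every solution converges to one of the three,
and almost every solution to a NAD state.
\end{theorem}

We use a standard fact about products of positive matrices \cite{strang}. For
a positive definite symmetric $P$, put
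$\sigma(P)=(\lambda_{\max}-\lambda_{\min})/(\lambda_{\max}+\lambda_{\min})$.
The angle between a vector $p$ and $Pp$ is at most $\arcsin\sigma(P)$. Hence
\begin{equation}\label{angle}
\sigma(P)^2+\sigma(D)^2\le1\quad\text{implies}\quad Pp\cdot Dp\ge0
\ \text{ for all }p .
\end{equation}

\subsubsection{Synchronization}

We apply the common quadratic Lyapunov function method \cite{pog}. Let
$z=(x,y)$, $\bar z=(X,Y)$, $\tilde z=z-\bar z$ and $\psi=\omega x+y$. Define
$P_0$ by $z^TP_0z=\phi^2+\psi^2$. The environment drops out of the equation for
$\tilde z$.

For the linear part of the $i$th Laplacian mode, with $\chi=m-d\Lambda_i$, we
have $\dot\phi=\chi x$, $\dot\psi=-M\psi+\omega\chi x$ and
$\phi=\omega\psi-Mx$. Therefore
\[
\tfrac12\tfrac{d}{dt}(\phi^2+\psi^2)=-M\psi^2+2\omega\chi x\psi-M\chi x^2 .
\]
This form is negative definite exactly when $0<\chi<M^2/\omega^2$, that is,
when $3-\omega^{-2}<d\Lambda_i<m$.

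The map $z\mapsto Rz$ has Jacobian $H(z)=RI+2zz^T$, with eigenvalues $R$ and
$3R$. Thus $\sigma(H)=1/2$ for $z\ne0$, while
$\sigma(P_0)=2\omega/m\le\sqrt3/2$. By $\av{\tilde z}=0$ and
Eq.~\eqref{angle},
\[
\av{\tilde z^TP_0Rz}
=\int_0^1\av{\tilde z^TP_0H(\bar z+\nu\tilde z)\tilde z}\,d\nu\ge0 .
\]
So $\av{\tilde z^TP_0\tilde z}$ decays exponentially along every solution. The
same inequalities show that all transverse eigenvalues at a homogeneous steady
state have negative real part.

\subsubsection{Dynamics of the synchronous state}

The synchronous subspace is three dimensional, with coordinates $(x,y,s)$. We
use the following theorem of Smith \cite{smith} (see also Li and Muldowney
\cite{lm}). Suppose that at every point of $\mathbb R^n$ the two largest
eigenvalues of the symmetric part of the Jacobian of a $C^1$ vector field have
negative sum. Then every bounded forward orbit converges to a steady state, and
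no simple closed rectifiable curve is invariant.

In three dimensions, with Jacobian $J$, the hypothesis holds in the coordinates
defined by a constant matrix $P>0$ if $p^TP[J-(\operatorname{tr}J)I]p>0$ for
all $p\ne0$. Here $J-(\operatorname{tr}J)I=B+D$, with
\[
B=\begin{pmatrix}\kappa&-\omega&\epsilon\\ \omega&\kappa&0\\
-\epsilon&0&-2\end{pmatrix},\qquad
D=\begin{pmatrix}4RI-H&0\\0&4R\end{pmatrix}.
\]
The eigenvalues of $D$ are $R$, $3R$ and $4R$, so $D=0$ or $\sigma(D)=3/5$. Put
$g=\epsilon^2-2(k-3)$, so that $g>kM+6\ge2k+6$, and choose
\[
P=\frac1g\begin{pmatrix}g&2\omega&2\epsilon\\2\omega&g&0\\
2\epsilon&0&\epsilon^2\end{pmatrix}.
\]
For $p=(p_1,p_2,p_3)$, all terms containing $p_3$ cancel from $p^TPBp$:
\[
g\,p^TPBp=(k-3)(g-4)p_1^2
+\big[2\omega^2p_1^2+4\kappa\omega p_1p_2+(\kappa g-2\omega^2)p_2^2\big].
\]
The form in brackets has determinant $2\omega^2(\kappa g-2\Delta)$. This is
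positive, because $2\Delta/\kappa\le2k+M-1<kM+6$. So $p^TPBp$ is positive
definite in $(p_1,p_2)$.

The diagonal entries of $P$ lie in $[1,2)$. The off-diagonal entries satisfy
\[
\Big(\frac{2\omega}g\Big)^2\le\frac{4\omega^2}{9m^2}\le\frac1{12},\qquad
\Big(\frac{2\epsilon}g\Big)^2=\frac{4(g+2k-6)}{g^2}\le\frac{4k}{(k+3)^2}
\le\frac13 .
\]
The off-diagonal part therefore has norm less than $2/3$. Hence the spectrum of
$P$ lies in $(1/3,8/3)$, and $\sigma(P)<7/9<4/5$.

Now increase $P_{13}=P_{31}$ by a small $\gamma>0$. This adds
$\gamma\epsilon p_3^2$ to $p^TPBp$ and changes the other coefficients by
$O(\gamma)$. The form becomes positive definite, while $\sigma(P)<4/5$
persists. By Eq.~\eqref{angle}, $p^TPDp\ge0$, and Smith's theorem applies.

\subsubsection{Steady states and convergence}

A nonzero synchronous steady state satisfies $u+\omega^2/u=\epsilon^2/k$ with
$u=1-R<1$. For $\epsilon>\epsilon_{PB}$ there is exactly one such root, and it
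lies in $(0,1)$. It gives the two NAD states, with $x=-uy/\omega$ and
$y^2=R\omega^2/(u^2+\omega^2)$. At these states
\[
\det J=-k[u(u-2R)+\omega^2]+\epsilon^2(u-2y^2)
=-\frac{2kR(\omega^2-u^2)}u<0,
\]
whereas $\det J=-c_0>0$ at the origin. By the previous step, the sum of any two
eigenvalues of $J$ has negative real part. Hence the NAD states are stable, and
the origin is a hyperbolic saddle with one unstable direction. By the
transverse estimate, both statements hold in the full phase space.

Let $\Omega$ be the limit set of any solution. It lies in the synchronous
subspace, so each orbit in $\Omega$ converges to a steady state. If $\Omega$
contains a NAD state, the solution converges to that state. Otherwise every
orbit in $\Omega$ converges to the origin. If in this case $\Omega\ne\{0\}$,
the Butler-McGehee lemma \cite{sw} gives a nonzero point of $\Omega$ on the
unstable manifold of the origin. Its orbit closes a homoclinic loop, which is
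rectifiable because the origin is hyperbolic. Smith's theorem excludes this.
Finally, the stable manifold of the origin has measure zero. This proves
Theorem~\ref{t3}.

As an example, take the two oscillators of Ref.~\cite{gb} with $\omega=2$ and
$k=4$. The origin is globally asymptotically stable if and only if
$1\le d\le5/2$ and $26/3\le\epsilon^2\le20$. For $11/8<d<5/2$, which includes
the value $d=1.5$ used there, almost every solution reaches a NAD state
whenever $\epsilon^2>20$.

\section{Conclusion}

We have shown that, for Stuart-Landau oscillators with direct-indirect coupling
and $\omega\ge\sqrt2$, linear stability of AD implies its global stability on
every connected undirected network. The graph matters only through $\Lambda_2$
and $\Lambda_N$: for $k\ge2$, global AD can be achieved exactly when
$\Lambda_N/\Lambda_2\le(1+\omega^2)/2$. The AD-OD and AD-NAD transitions,
previously known as local bifurcations, are continuous changes of the global
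attractor. Under the conditions of Theorem~\ref{t3}, the system is exactly
bistable for every coupling strength beyond the AD-NAD transition.

Several questions remain open. For $1<\omega<\sqrt2$ we have not settled the
strip $\epsilon_{HB}^2\le\epsilon^2<2\max(k,m)$, whose width in $\epsilon^2$ is
less than $2$. Our description of the OD attractor holds only near a simple
threshold, and we do not claim that the hypotheses of Theorem~\ref{t3} are
sharp. The identity \eqref{node} uses the Stuart-Landau nonlinearity, so the
Van der Pol circuit of Ref.~\cite{gb} needs a different argument.

\end{document}
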